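\documentclass[12pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{graphicx}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathrm{Aff}(\C)}
\newcommand{\PB}[1]{\mathrm{PB}_{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\Gamma_\lambda}
\newcommand{\hG}{\hat{\Gamma}_\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}

\title[Finite braid group orbits and convex polygons]{Finite braid group orbits of affine representations and convex polygons}
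\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{character varieties, braid groups, Gassner representation, Schwarz's list, roots of unity}
\subjclass[2020]{20F36, 14M35, 11R18, 33C65}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cousin and Moussard that lists the finite braid group orbits of affine representations of a punctured sphere group. Outside some elementary families, a finite orbit yields a polygon inscribed in the unit circle whose Galois conjugates are all convex. We find these polygons by using twice the fact that a nonzero algebraic integer has norm at least one in absolute value. Schwarz's list is obtained along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the action of the pure braid group on the conjugacy classes of representations $\Lambda_n\to\Aff$, where $\Lambda_n$ is the fundamental group of the sphere with $n$ punctures. The finite orbits were determined by Cousin and Moussard \cite[Th.~2.3.3 and Th.~2.3.4]{CM}. Their result is the reducible case of the classification of finite orbits in rank two, for which see \cite{LLL,BM}. We prove it again, by a shorter and more elementary route.

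The proof in \cite{CM} starts from the trace criteria for finiteness of two-generator subgroups of $\SL_2(\C)$, which are a form of Schwarz's list \cite{Sch}. It passes to larger $n$ by coalescing punctures, with a case analysis at each stage, and ends by identifying two reflection groups of Shephard and Todd. We describe our argument below, together with what it owes to earlier work.

As in \cite{CM}, we fix the linear part $\lambda=(\lambda_1,\ldots,\lambda_n)$ of the representation, so that the braids act through a linear group (Section~\ref{sec action}). One commutator disposes of the punctures with $\lambda_j=1$ (Section~\ref{sec degenerate}). If there is no such puncture, a single finite orbit forces the whole group to be finite, except in one dihedral family (Section~\ref{sec nondegenerate}). The group is finite exactly when the $\lambda_j$ are roots of unity and the polygon with vertices $1,\lambda_1,\lambda_1\lambda_2,\ldots$ is convex, as are all its Galois conjugates. This criterion is known \cite{CW,GV}. It combines the Hermitian form of \cite{DM} with the integrality argument used in \cite{BH}, and we include a proof (Section~\ref{sec convex}).

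The main simplification is in the classification of these polygons. The product of the side lengths is a nonzero algebraic integer, so it is at least $1$ for some conjugate. For a convex $n$-gon inscribed in the unit circle, it is at most $(2\sin\frac{\pi}{n})^n$. Hence $n\leq6$, and for $n=6$ the polygon is regular (Section~\ref{sec six}). A second norm estimate shows that the diagonals of a non dihedral quadrilateral correspond to roots of unity of order at most $5$. This gives Schwarz's list in a few lines (Section~\ref{sec linear four}), and the pentagon follows by coalescence (Section~\ref{sec five}).

The finite groups in question are monodromy groups of Lauricella's functions $F_D$, and were classified as such in \cite{Sas,CW,Bod}. The closest treatment to ours is that of Ghate and Venkataramana \cite{GV}, who start from the same arithmetic condition. They bound the orders by studying finite subgroups of $\PGL_2(\C)$, generate the list for $n=4$ by computer, and reach larger $n$ by matching subtuples against tables. They ask for a purely number theoretic proof \cite[Remark after Th.~2]{GV}. Sections~\ref{sec linear four} and~\ref{sec more} give one for every $n$. For $n=4$, an arithmetic derivation already goes back to Landau and Errera \cite{Lan,Err}. Averaging an inequality over Galois conjugates is a classical device, but we have not found our two estimates in the literature.

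The list of linear parts is thus obtained without Schwarz's list, any classification of finite groups, induction on $n$ or machine computation. The standard description of the Platonic rotation groups is used only to count the points of the orbits for $n=4$ (Section~\ref{sec translation}). We do not revisit the further results of \cite{CM}, namely the sizes of the individual orbits for $n=5,6$ and the applications to differential equations.

\section{Statement of the main results}

\subsection{Preliminaries: braids and tuples of affine maps}\label{sec prelim}

A representation $\rho:\Lambda_n\to\Aff$ is a tuple of maps $g_j:t\mapsto\lambda_jt+\tau_j$ such that $g_1\cdots g_n=\id$. Its \emph{linear part} is $\lambda=(\lambda_1,\ldots,\lambda_n)$, which satisfies $\lambda_1\cdots\lambda_n=1$, and its \emph{translation part} is $(\tau_1,\ldots,\tau_n)$. The generator $\sigma_j$ of the braid group on $n$ strands acts by
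\[
(g_j,g_{j+1})\longmapsto(g_jg_{j+1}g_j^{-1},\,g_j)
\]
and leaves the other entries unchanged. An element of the pure braid group $\PB{n}$ conjugates each $g_j$ by some element of the image of $\rho$. It therefore preserves $\lambda$, and it fixes $\rho$ if $\rho$ is abelian.

We denote by $X_\lambda$ the set of conjugacy classes of non abelian representations with linear part $\lambda$, and by $\G$ the group of permutations of $X_\lambda$ induced by $\PB{n}$. In \cite{CM}, this set is written $\mathrm{PH}^1(\C\mathbb P^1_n,\C_\lambda)$.

We use the following textbook facts, see \cite{Bir,FM}.
\begin{itemize}
\item The subgroup $\PB{n-1}$ of pure braids on the first $n-1$ strands surjects onto the pure mapping class group of the $n$-punctured sphere, hence onto $\G$.
\item The full twist $(\sigma_1\cdots\sigma_{k-1})^k$ conjugates $g_1,\ldots,g_k$ by $g_1\cdots g_k$ and fixes the other entries.
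\item The group $\PB{3}$ is generated by $\sigma_1^2$, $\sigma_2^2$ and $(\sigma_1\sigma_2)^3$.
\end{itemize}

Since $\PB{n}$ is normal in the braid group, a braid that permutes the entries of $\lambda$ into $\lambda'$ gives a bijection $X_\lambda\to X_{\lambda'}$ which conjugates $\G$ to $\Gamma_{\lambda'}$. So does a field automorphism of $\C$ that sends $\lambda$ to $\lambda'$. We may therefore reorder $\lambda$, or replace it by a Galois conjugate, whenever convenient.

\subsection{Description of the action}\label{sec action}

If all $\lambda_j$ equal $1$, then $X_\lambda$ is empty. Otherwise we arrange that $\lambda_n\neq1$ and conjugate $\rho$ so that $g_n(0)=0$. Set
\[
u_j=g_1\cdots g_j(0),\qquad d_j=u_j-u_{j-1}=\lambda_1\cdots\lambda_{j-1}\tau_j .
\]
Then $u_0=u_{n-1}=0$, and $\rho$ is given by an arbitrary vector $u=(u_1,\ldots,u_{n-2})$ of $V=\C^{n-2}$. It is abelian if and only if $u=0$, and the remaining conjugations multiply $u$ by scalars. Thus $X_\lambda=\mathbb P(V)$.

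For $j\leq n-2$, the braid $\sigma_j$ exchanges $\lambda_j$ and $\lambda_{j+1}$ and changes only the coordinate $u_j$. It preserves $d_j+d_{j+1}$ and moves $g_j$ to position $j+1$, so it acts by
\begin{equation}\label{eq sigma}
(d_j,d_{j+1})\longmapsto\bigl(d_{j+1}+(1-\lambda_{j+1})d_j,\ \lambda_{j+1}d_j\bigr).
\end{equation}
Hence $\PB{n-1}$ acts through a group $\hG\subset\GL(V)$ whose projectivization is $\G$. This is a specialization of the reduced Gassner representation. Its matrices have entries in $\Z[\lambda_1^{\pm1},\ldots,\lambda_n^{\pm1}]$, and their determinants are monomials up to sign.

Applying \eqref{eq sigma} twice, we see that $\sigma_j^2$ acts by the map $T_j$ which replaces $u_j$ with
\begin{equation}\label{eq T}
\lambda_j(1-\lambda_{j+1})\,u_{j-1}+\lambda_j\lambda_{j+1}\,u_j+(1-\lambda_j)\,u_{j+1}
\end{equation}
and fixes the other coordinates. If $(e_j)$ is the standard basis of $V$, the image of $T_j-\id$ lies in $\C e_j$, and $T_je_j=\lambda_j\lambda_{j+1}e_j$.

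\subsection{Main statements}

The three results of this section are due to Cousin and Moussard \cite[\S2.3]{CM}. Let $\iota(\lambda)$ be the number of indices $j$ with $\lambda_j\neq1$. It cannot equal $1$. The case $\iota(\lambda)=2$ is immediate, and we argue essentially as they do.

\begin{proposition}\label{prop two}
Let $\lambda=(a,1,\ldots,1,a^{-1})$, where $a\neq1$ has order $\omega\leq\infty$. Let $[\rho]\in X_\lambda$, and let $k\geq1$ be the number of nonzero terms among $\tau_2,\ldots,\tau_{n-1}$. Then $[\rho]$ is fixed if $k=1$, and its orbit has size $\omega^{k-1}$ otherwise.
\end{proposition}

\begin{proof}
Here $\tau_2,\ldots,\tau_{n-1}$ are linear coordinates on $V$. A pure braid conjugates each translation $g_j$ within the image of $\rho$, so it multiplies each coordinate by a power of $a$. All choices of powers occur, because $\sigma_1^2$ multiplies $\tau_2$ alone by $a$, while $\sigma_2,\ldots,\sigma_{n-2}$ permute the coordinates.
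\end{proof}

\begin{theorem}\label{th degenerate}
Assume $\iota(\lambda)\geq3$. If $[\rho]\in X_\lambda$ has a finite orbit and $\lambda_j=1$, then $g_j=\id$.
\end{theorem}

Deleting an entry $g_j=\id$ amounts to forgetting a strand and does not change the size of the orbit. So for $\iota(\lambda)=3$ the only finite orbit is one fixed point, and it remains to treat $\iota(\lambda)=n\geq4$.

We call a quadruple \emph{dihedral} if, up to order, it is $(a,a,-a^{-1},-a^{-1})$ with $a^2\neq1$. When $\iota(\lambda)=n=4$, this means that at least two of $\lambda_1\lambda_2$, $\lambda_1\lambda_3$, $\lambda_2\lambda_3$ equal $-1$.

\begin{theorem}\label{th main}
Assume $\iota(\lambda)=n\geq4$. Then $X_\lambda$ contains a finite orbit if and only if, up to order, one of the following holds.
\begin{enumerate}
\item $n=6$ and $\lambda=(\zeta,\zeta,\zeta,\zeta,\zeta,\zeta)$, with $\zeta$ of order $6$.
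\item $n=5$ and $\lambda=(\zeta,\zeta,\zeta,\zeta,\zeta^2)$, with $\zeta$ of order $6$.
\item $n=4$ and $\lambda$ is a Galois conjugate of $(e^{2i\pi\mu_1},\ldots,e^{2i\pi\mu_4})$ for a row of Table~\ref{table}.
\item $n=4$ and $\lambda=(a,a,-a^{-1},-a^{-1})$, with $a^2\neq1$.
\end{enumerate}
In the first three cases, every orbit is finite.

For a row of Table~\ref{table}, the orbits are as follows. In the coordinates $[u_1:u_2]$, set
\[
P_0=[1:0],\quad P_1=[1-\lambda_1:1-\lambda_1\lambda_2],\quad
P_q=[e^{2i\pi\nu_q}-\lambda_2\lambda_3:\lambda_2(1-\lambda_3)]
\]
for $q=2,3$.
\begin{itemize}
\item Tetrahedral rows: $P_0,P_1,P_2$ represent three orbits, of sizes $4,4,6$. The others have size $12$.
\item Octahedral rows: $P_0,P_3,P_2$ represent orbits of sizes $6,8,12$. The others have size $24$.
\item Icosahedral rows: $P_0,P_3,P_2$ represent orbits of sizes $12,20,30$. The others have size $60$.
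\end{itemize}

In case $(4)$, set $w=(1+a)u_1/u_2-1$. The two points $w=0,\infty$ form an orbit, which is the only finite one if $a$ is not a root of unity. If $a^2$ has finite order $m$, then $\{w^m=1\}$ and $\{w^m=-1\}$ are orbits of size $m$, and the remaining orbits have size $2m$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|c|c|c|c||c|c|l|}
\hline
Group $\G$ & $(\mu_1,\mu_2,\mu_3,\mu_4)$ & $\nu_2$ & $\nu_3$ & $(x,y,z)$ & $\delta$ & $s_0,s_1,\ldots$\\
\hline
Tetrahedral & $(1,3,3,5)/12$ & $1/2$ & -- & $(1,1,0)$ & $2$ & $0,1$\\
 & $(1,1,1,3)/6$ & $3/4$ & -- & $(1,1,1)$ & $2$ & $1,1,0$\\
\hline
Octahedral & $(1,5,7,11)/24$ & $1/2$ & $13/24$ & $(\sqrt2,1,0)$ & $1$ & $0,1$\\
 & $(1,2,2,7)/12$ & $19/24$ & $1/3$ & $(\sqrt2,\sqrt2,1)$ & $1$ & $1,\sqrt2,1,0$\\
\hline
Icosahedral & $(1,11,19,29)/60$ & $1/2$ & $31/60$ & $(\phi,1,0)$ & $\phi^{-2}$ & $0,1$\\
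 & $(1,3,7,9)/20$ & $1/2$ & $37/60$ & $(\phi,\phi^{-1},0)$ & $1$ & $0,\phi^{-1},1$\\
 & $(3,3,7,17)/30$ & $43/60$ & $1/3$ & $(\phi,1,1)$ & $1$ & $1,1,\phi^{-1},0$\\
 & $(1,5,5,19)/30$ & $49/60$ & $1/3$ & $(\phi,\phi,1)$ & $\phi^{-2}$ & $1,\phi,\phi,1,0$\\
 & $(1,2,4,8)/15$ & $17/20$ & $7/15$ & $(\phi,1,\phi^{-1})$ & $1$ & $\phi^{-1},1,1,\phi^{-1},0$\\
 & $(1,1,1,7)/10$ & $13/20$ & $7/15$ & $(\phi,\phi,\phi)$ & $\phi^{-2}$ & $\phi,\phi,1,0$\\
\hline
\end{tabular}}
\vspace{1ex}
\caption{The Platonic linear parts. The last three columns are used in Section~\ref{sec four}, and $\phi=(1+\sqrt5)/2$.}\label{table}
\end{table}

\begin{rem}
Up to permutation and Galois conjugation, the ten rows are the ten linear parts of \cite[Tables 2 and 3]{CM}, in the same order. For instance, $13\cdot(3,3,7,17)\equiv(9,9,1,11)$ modulo $30$. We have chosen other representatives of the special orbits, so that one formula covers all rows. The translation part of $[u_1:u_2]$ is $(u_1,(u_2-u_1)/\lambda_1,-u_2/(\lambda_1\lambda_2),0)$. Table~1 of \cite{CM} consists of case $(4)$ and of the cases $\iota(\lambda)<4$ described above.
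\end{rem}

\section{Constraints on the linear part}

\subsection{Degenerate case}\label{sec degenerate}

\begin{proof}[Proof of Theorem~\ref{th degenerate}]
A braid permutes the entries of $\rho$ up to conjugation. So we may assume that $j=1$ and that $\lambda_2,\lambda_3,\lambda_n\neq1$. By \eqref{eq T}, the map $T_1$ just multiplies $u_1$ by $\lambda_2$. Therefore
\[
T_2T_1u-T_1T_2u=\lambda_2(\lambda_2-1)(1-\lambda_3)u_1e_2,\qquad T_1T_2e_2=\lambda_2\lambda_3e_2 .
\]
The commutator $(T_1T_2)^{-1}T_2T_1$ is thus $u\mapsto u+cu_1e_2$ with $c\neq0$. Its $k$-th power sends $[u]$ to $[u+kcu_1e_2]$, and these points are distinct unless $u_1=0$. Hence $\tau_1=u_1=0$.
\end{proof}

\subsection{Non degenerate case}\label{sec nondegenerate}

From now on, $\iota(\lambda)=n\geq4$.

\begin{lemma}\label{lem irreducible}
The group generated by $T_1,\ldots,T_{n-2}$ is irreducible on $V$.
\end{lemma}

\begin{proof}
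If $T_ju=u$, then $g_j$ and $g_{j+1}$ commute, so they have the same fixed point. If this holds for all $j\leq n-2$, the common fixed point is also fixed by $g_n$. It is then $0$, and $u=0$. Consequently, a nonzero invariant subspace is not fixed pointwise by some $T_j$, and it contains $e_j$. By \eqref{eq T}, $(T_k-\id)e_j$ is a nonzero multiple of $e_k$ when $|k-j|=1$. So the subspace contains the whole basis.
\end{proof}

The next proof uses the standard behaviour of reflections in an imprimitive group, compare \cite[Chap.~2]{LT}.

\begin{proposition}\label{prop orbit}
If $X_\lambda$ contains a finite orbit, then $\G$ is finite, or $n=4$ and $\lambda$ is dihedral.
\end{proposition}

\begin{proof}
Assume that $\G$ is infinite. Let $N\subset\hG$ be the kernel of the action on the finite orbit, a normal subgroup of finite index. By Lemma~\ref{lem irreducible}, the lines of the orbit span $V$. So $V$ is the direct sum of the common eigenspaces of $N$, and $\langle T_1,\ldots,T_{n-2}\rangle$ permutes them transitively. There are at least two of them, since otherwise $N$ is scalar and $\G$ is finite.

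Suppose that $T_j$ moves an eigenspace $E$. Then $T_j-\id$ is injective on $E$, so $E$ is a line. By transitivity, the eigenspaces are $n-2$ lines. Moreover, $e_j$ spans $(T_j-\id)E$, so it has nonzero components exactly in $E$ and $T_jE$. This determines the pair $\{E,T_jE\}$, hence $T_j$ exchanges these two lines and moves no other. On their sum, $T_j$ has trace $0$ and eigenvalues $\lambda_j\lambda_{j+1}$ and $1$. Thus $\lambda_j\lambda_{j+1}=-1$.

At least $n-3$ transpositions are needed to generate a transitive group on $n-2$ objects. So at most one of the products $\lambda_j\lambda_{j+1}$ with $j\leq n-2$ differs from $-1$. By Section~\ref{sec prelim}, this holds for every ordering of $\lambda$. For $n=4$, it says that $\lambda$ is dihedral.

Let $n\geq5$. Any two pairs of indices can be made consecutive within the first four positions, so $\lambda_j\lambda_k=-1$ for all pairs but at most one. Given $j$ and $k$, there is then a third index $l$ with $\lambda_j\lambda_l=\lambda_k\lambda_l=-1$. Hence $\lambda=\pm(i,\ldots,i)$ and $n\geq8$. Now $g_1g_2g_3g_4$ is the translation by $u_4$. The full twist on the first four strands therefore adds $(1-\lambda_1^j)u_4$ to $u_j$ for $j\leq3$, and fixes the other coordinates. It is a nontrivial unipotent map, so none of its positive powers lies in the diagonalizable group $N$. This is impossible, as $N$ has finite index.
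\end{proof}

\subsection{Finite groups and convex polygons}\label{sec convex}

When all $\lambda_j$ have modulus $1$, we write $\lambda_j=e^{2i\pi\mu_j}$ with $0<\mu_j<1$, and $\theta_j=\pi\mu_j$. The sum of the \emph{weights} $\mu_j$ is an integer.

\begin{definition}
Such a linear part is \emph{convex} if $\sum\mu_j$ is $1$ or $n-1$. It is \emph{totally convex} if the $\lambda_j$ are roots of unity and every Galois conjugate of $\lambda$ is convex.
\end{definition}

Convexity means that $1,\lambda_1,\lambda_1\lambda_2,\ldots$ are the successive vertices of a convex polygon. The two values of $\sum\mu_j$ correspond to the two orientations, and complex conjugation exchanges them.

\begin{lemma}\label{lem form}
If all $\lambda_j$ have modulus $1$, then $\hG$ preserves a nonzero Hermitian form $h_\lambda$, which is definite if and only if $\lambda$ is convex.
\end{lemma}

\begin{proof}
Consider
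\[
S=\sum_{j<n}\frac{|d_j|^2}{1-\lambda_j}+\sum_{j<k<n}d_j\overline{d_k}.
\]
The move \eqref{eq sigma}, together with the exchange of $\lambda_j$ and $\lambda_{j+1}$, preserves $S$. Indeed, it preserves $d_j+d_{j+1}$ and the term with denominator $1-\lambda_j$. For the two remaining terms, write $b=\lambda_{j+1}$ and $r=d_{j+1}+(1-b)d_j$. Then
\[
\frac{|r|^2}{1-b}+r\,\overline{bd_j}=\frac{r\,\overline{d_{j+1}}}{1-b}=\frac{|d_{j+1}|^2}{1-b}+d_j\overline{d_{j+1}} .
\]
So $\hG$ preserves the Hermitian form
\[
h_\lambda(u)=2\Imag S=\sum_{j<n}\Bigl(\cot\theta_j\,|u_j-u_{j-1}|^2+2\Imag(u_{j-1}\overline{u_j})\Bigr).
\]
Its matrix is tridiagonal. The $k$-th diagonal entry is $\cot\theta_k+\cot\theta_{k+1}$, and the entry $(k-1,k)$ has modulus $1/\sin\theta_k$. The leading minors thus satisfy
\[
\Delta_k=(\cot\theta_k+\cot\theta_{k+1})\Delta_{k-1}-\Delta_{k-2}/\sin^2\theta_k .
\]
With the identity $\sin(\alpha+\beta)\sin(\beta+\gamma)-\sin\alpha\sin\gamma=\sin\beta\sin(\alpha+\beta+\gamma)$, this gives
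\[
\Delta_k=\frac{\sin(\theta_1+\cdots+\theta_{k+1})}{\sin\theta_1\cdots\sin\theta_{k+1}},\qquad 0\leq k\leq n-2 .
\]
As $0<\theta_j<\pi$, these are all positive if and only if $\theta_1+\cdots+\theta_{n-1}<\pi$. So $h_\lambda$ is positive definite if and only if $\sum\mu_j=1$. Replacing every $\theta_j$ by $\pi-\theta_j$ multiplies $\Delta_k$ by $(-1)^k$. So $h_\lambda$ is negative definite if and only if $\sum(1-\mu_j)=1$.
\end{proof}

\begin{proposition}[compare \cite{CW,GV}]\label{prop finite}
The group $\G$ is finite if and only if $\lambda$ is totally convex.
\end{proposition}

\begin{proof}
Assume that $\G$ is finite. A positive power of $T_1$ is scalar, so $\lambda_1\lambda_2$ is a root of unity. By reordering, so are all $\lambda_j\lambda_k$ with $j\neq k$, and hence all $\lambda_j^2=(\lambda_j\lambda_k)(\lambda_j\lambda_l)/(\lambda_k\lambda_l)$. The determinant then takes finitely many values on $\hG$. So $\hG$ contains finitely many scalars, and it is finite. By averaging, it preserves a positive definite form. By Lemma~\ref{lem irreducible} and Schur's lemma, $h_\lambda$ is a multiple of that form, and $\lambda$ is convex. The same applies to every Galois conjugate of $\lambda$.

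Conversely, let $\lambda$ be totally convex. Each Galois conjugate of $\hG$ preserves a definite form and is therefore bounded. The matrix entries are then integers of the field $\Q(\lambda_1,\ldots,\lambda_n)$ whose conjugates are uniformly bounded. There are finitely many such integers.
\end{proof}

\section{Case of four punctures}\label{sec four}

\subsection{Linear parts that give finite groups}\label{sec linear four}

Let $n=4$ and let the $\lambda_j$ be roots of unity. Set
\[
\delta=-\prod_{j=1}^4(1-\lambda_j)=-(-1)^{\sum\mu_j}\,16\prod_{j=1}^4\sin\theta_j .
\]
Since $\sum\mu_j\in\{1,2,3\}$, the quadruple $\lambda$ is convex if and only if $\delta>0$. It is totally convex if and only if all conjugates of $\delta$ are positive. Set also
\[
x=2\cos(\theta_1+\theta_2),\qquad y=2\cos(\theta_1+\theta_3),\qquad z=2\cos(\theta_2+\theta_3).
\]
Their squares are the numbers $2+\lambda_j\lambda_k+(\lambda_j\lambda_k)^{-1}$ attached to the three splittings of $\{1,2,3,4\}$ into two pairs. Expanding with $\prod\lambda_j=1$, we get $x^2+y^2+z^2=6+\sum_{j<k}\lambda_j\lambda_k$ and $xyz=\sum_j(\lambda_j+\lambda_j^{-1})$. This gives the following identity, also used in \cite[\S3.1]{CM}:
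\begin{equation}\label{eq delta}
\delta=4-x^2-y^2-z^2+xyz .
\end{equation}

\begin{lemma}\label{lem five}
If $\lambda$ is a totally convex quadruple, then $\lambda_1\lambda_2$ has order $2$, $3$, $4$ or $5$, unless $\lambda_1\lambda_3=\lambda_2\lambda_3=-1$.
\end{lemma}

\begin{proof}
By convexity, the order $m$ of $\lambda_1\lambda_2$ is not $1$, so $|x|<2$. Outside the stated exception we have $(y,z)\neq(0,0)$, hence $Q=y^2+z^2-xyz$ is positive. By \eqref{eq delta},
\[
|1-\lambda_1\lambda_2|^2=4-x^2=Q+\delta\geq2\sqrt{Q\delta}.
\]
The same holds for every Galois conjugate of $\lambda$. Both $Q$ and $\delta$ are Laurent polynomials in $\lambda$ with integer coefficients, so $Q\delta$ is a nonzero algebraic integer and the product of its conjugates is at least $1$. Taking the geometric mean over the Galois group, we obtain
\[
\Phi_m(1)^{2/\deg\Phi_m}\geq2,
\]
where $\Phi_m$ is the cyclotomic polynomial. Now $\Phi_m(1)$ equals $p$ if $m$ is a power $p^k$ of a prime, and $1$ otherwise. So $m=p^k$ with $p^2\geq2^{p^{k-1}(p-1)}$, which forces $m\leq5$.
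\end{proof}

\begin{proposition}\label{prop four}
Up to order and Galois conjugation, the totally convex quadruples that are not dihedral are those of Table~\ref{table}.
\end{proposition}

\begin{proof}
Let $\lambda$ be such a quadruple. By Lemma~\ref{lem five}, the numbers $|x|,|y|,|z|$ lie in $\{0,1,\sqrt2,\phi,\phi^{-1}\}$, and at most one of them is $0$. A Galois conjugation that changes the sign of $\sqrt5$ exchanges $\phi^2$ and $\phi^{-2}$. So we may assume that $\phi$ occurs among them at least as often as $\phi^{-1}$.

We may further assume that $\sum\mu_j=1$ and $\mu_1\leq\cdots\leq\mu_4$. Then
\[
\mu_1+\mu_2\leq\mu_1+\mu_3\leq\min(\mu_2+\mu_3,\,1-\mu_2-\mu_3),
\]
that is, $x\geq y\geq|z|$. The triple $(x,y,z)$ determines the three sums $\mu_1+\mu_2$, $\mu_1+\mu_3$, $\mu_2+\mu_3$, and hence the weights.

If $z=0$, then $\delta>0$ reads $x^2+y^2<4$. So $(x,y)$ is one of
\[
(1,1),\quad(\sqrt2,1),\quad(\phi,1),\quad(\phi,\phi^{-1}).
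\]

If $z\neq0$, then $|xyz|\geq1$, hence $x^2+y^2+z^2\geq3$ and
\[
\delta'=4-x^2-y^2-z^2-|xyz|\leq0 .
\]
As $\delta\neq\delta'$, we have $z>0$. Also $\sqrt2$ occurs an even number of times, since otherwise changing the sign of $\sqrt2$ and fixing $\sqrt5$ would send $\delta$ to $\delta'$. This leaves the six triples with $z\neq0$ in Table~\ref{table}, and two more. One is $(\phi,\phi,\phi^{-1})$, for which $\delta=0$. The other is $(\phi,\sqrt2,\sqrt2)$, for which $\delta=\phi^{-1}$ has a negative conjugate. Both are excluded.

Conversely, in each row $\delta$ is $1$, $2$ or $\phi^{-2}$, and all conjugates of these numbers are positive.
\end{proof}

\subsection{Translation parts}\label{sec translation}

By Propositions~\ref{prop orbit}, \ref{prop finite} and~\ref{prop four}, a finite orbit for $n=4$ requires case $(3)$ or $(4)$ of Theorem~\ref{th main}, and $\G$ is finite in case $(3)$. We now describe the orbits. The full twist on three strands acts as the conjugation of $\rho$ by $g_4^{-1}$. So $\G$ is generated by the classes of
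\[
T_1=\begin{pmatrix}\lambda_1\lambda_2&1-\lambda_1\\0&1\end{pmatrix},\qquad
T_2=\begin{pmatrix}1&0\\\lambda_2(1-\lambda_3)&\lambda_2\lambda_3\end{pmatrix}.
\]

\subsubsection*{\textbf{Dihedral case}}
For $\lambda=(a,a,-a^{-1},-a^{-1})$, the two generators act on $w=(1+a)u_1/u_2-1$ by $w\mapsto a^2w$ and $w\mapsto1/w$. The orbit of $w$ is $\{a^{2k}w^{\pm1}\mid k\in\Z\}$, which gives the last paragraph of Theorem~\ref{th main}.

\subsubsection*{\textbf{Platonic cases}}
We recall two classical facts, see \cite{CoxM,Kle}. For $m=3,4,5$, the group $\langle\alpha,\beta\mid\alpha^2=\beta^3=(\alpha\beta^{-1})^m=1\rangle$ is $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$ respectively. A subgroup of $\PGL_2(\C)$ isomorphic to one of these is conjugate to the rotation group of the tetrahedron, octahedron or icosahedron. Its non free orbits are formed by the vertices, the face centres and the edge midpoints. As in \cite[\S3.2]{CM}, we locate them as fixed points of suitable elements.

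In each row of the table, $\mu_1+\mu_2=1/m$ with $m=3,4,5$ according to the block, so $T_1$ has order $m$ in $\G$. The matrices $A=e^{-i(\theta_1+\theta_2)}T_1$ and $B=e^{-i(\theta_2+\theta_3)}T_2$ lie in $\SL_2(\C)$, and $\tr(T_1T_2)=\lambda_2(1+\lambda_1\lambda_3)$. By the Cayley--Hamilton theorem, the traces $s_k=\tr(A^kB)$ satisfy
\[
s_0=z,\qquad s_1=y,\qquad s_{k+1}=xs_k-s_{k-1}.
\]
They are listed in the last column of the table. Let $k_2$ and $k_3$ be the first indices with $s_{k_2}=0$ and $s_{k_3}=1$. For $q=2,3$, the matrix $A^{k_q}B$ has eigenvalues $e^{\pm i\pi/q}$. So $T_1^{k_q}T_2$ has order $q$ in $\G$, and it has the eigenvalue $e^{2i\pi\nu_q}$, where
\[
\nu_q=\frac12\Bigl(\frac{k_q}{m}+\mu_2+\mu_3+\frac1q\Bigr).
\]
These are the values in the table. The second row of $T_1^{k_q}T_2$ is that of $T_2$, so the corresponding eigenline is $P_q$.

Let $\alpha,\beta\in\G$ be the classes of $T_1^{k_2}T_2$ and $T_1^{k_3}T_2$. In every row, $k_2-k_3$ is prime to $m$. So $\alpha\beta^{-1}$ generates the same cyclic group as $T_1$, and $\alpha,\beta$ generate $\G$. Thus $\G$ is a quotient of $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. It is the whole group, because no proper quotient has elements of each of the orders $2$, $3$ and $m$.

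The fixed points of $T_1$ are $P_0$ and $P_1$. For $m=3$, they are a vertex and the opposite face centre. For $m=4,5$, the point $P_0$ is a vertex, and $P_3$, fixed by $\beta$, is a face centre. Finally, $P_2$ is fixed by the involution $\alpha$ and is an edge midpoint. For $m=4$ this uses that $\alpha$ is odd in $\mathfrak S_4$, being the product of a $4$-cycle and a $3$-cycle, so that it is not a half-turn about a vertex. This proves Theorem~\ref{th main} for $n=4$.

\section{Case of five punctures or more}\label{sec more}

Let $n\geq5$. By Propositions~\ref{prop orbit} and~\ref{prop finite}, all orbits in $X_\lambda$ are finite if $\lambda$ is totally convex, and none is finite otherwise. The weights $(1,1,1,1,1,1)/6$ and $(1,1,1,1,2)/6$ define convex linear parts, and their only other Galois conjugates are their complex conjugates. So they are totally convex. The two propositions below show that there are no others, and complete the proof of Theorem~\ref{th main}.

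\subsection{Six punctures or more: the regular hexagon}\label{sec six}

\begin{proposition}
If $\lambda$ is totally convex, then $n\leq6$. If $n=6$, then $\lambda=(\zeta,\ldots,\zeta)$ with $\zeta$ of order $6$.
\end{proposition}

\begin{proof}
The nonzero algebraic integer $\prod(1-\lambda_j)$ has a conjugate of modulus at least $1$. Replace $\lambda$ by the corresponding Galois conjugate, and then by its complex conjugate if necessary, so that $\sum\theta_j=\pi$. By the inequality of arithmetic and geometric means and the concavity of the sine,
\[
1\leq\Bigl(\prod_{j=1}^n2\sin\theta_j\Bigr)^{1/n}\leq\frac1n\sum_{j=1}^n2\sin\theta_j\leq2\sin\frac\pi n .
\]
Hence $n\leq6$. For $n=6$, equality holds throughout, and strict concavity gives $\theta_j=\pi/6$ for all $j$.
\end{proof}

\subsection{Five punctures: a hexagon with one vertex removed}\label{sec five}

\begin{proposition}
If $n=5$ and $\lambda$ is totally convex, then up to order $\lambda=(\zeta,\zeta,\zeta,\zeta,\zeta^2)$ with $\zeta$ of order $6$.
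\end{proposition}

\begin{proof}
Replacing two entries of $\lambda$ by their product gives a totally convex quadruple. Indeed, for each conjugate with $\sum\mu_j=1$, it replaces two weights by their sum.

If $\lambda_1\lambda_2$ had order greater than $5$, Lemma~\ref{lem five} applied to $(\lambda_1,\lambda_2,\lambda_3,\lambda_4\lambda_5)$ and to $(\lambda_1,\lambda_2,\lambda_4,\lambda_3\lambda_5)$ would give $\lambda_1\lambda_3=\lambda_2\lambda_4=-1$, hence $\lambda_5=1$. By symmetry, every $\lambda_j\lambda_k$ with $j\neq k$ has order at most $5$.

We may assume that $\sum\mu_j=1$ and $\mu_1\leq\cdots\leq\mu_5$. The last entry of $(\lambda_1,\lambda_2,\lambda_3,\lambda_4\lambda_5)$ has order at most $5$. It differs from the other three, as its weight is larger. In a dihedral quadruple every entry is repeated, and the only row of Table~\ref{table} with an unrepeated entry of order at most $5$ is $(1,1,1,3)/6$. By Proposition~\ref{prop four}, we get $\mu_1=\mu_2=\mu_3=\frac16$ and $\mu_4+\mu_5=\frac12$.

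Then $\frac14\leq\mu_5\leq\frac13$, so $\frac5{12}\leq\mu_1+\mu_5\leq\frac12$. The only fraction in this interval with denominator at most $5$ is $\frac12$. Hence $\mu_5=\frac13$ and $\mu_4=\frac16$.
\end{proof}

\end{document}
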